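\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Operators with triple characteristics]{An elementary proof of strong hyperbolicity for a class of operators with triple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the third order effectively hyperbolic operators with triple characteristics on $t=0$ studied by Bernardi, Bove and Petkov, and we give a short proof of their theorem that these operators are strongly hyperbolic. One energy identity, obtained by integration by parts, shows that solutions of the backward adjoint problem are smooth up to $t=0$. Existence and local uniqueness both follow by duality. The same argument bounds the loss of regularity by the ratio of the subprincipal symbol to the real eigenvalue of the fundamental matrix, plus an absolute constant.
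\end{abstract}

\subjclass[2020]{Primary 35L30, Secondary 35L25}
\keywords{Cauchy problem, effectively hyperbolic operators, triple characteristics, energy estimates}
\maketitle

\section{Introduction}

\subsection{Notations and main result}

Let $P$ be a third order differential operator in $(t,x)\in\R\times\R^n$ with $C^\infty$ coefficients and with real principal symbol
\[
p(t,x,\tau,\xi)=\tau^3+q_1(t,x,\xi)\tau^2+q_2(t,x,\xi)\tau+q_3(t,x,\xi),
\]
where $q_j$ is a homogeneous polynomial of degree $j$ in $\xi$. Symbols are taken with respect to $D=-i\pa$. The lower order terms may be complex, and $p_2$ denotes the symbol of those of order two. At a critical point of $p$, the fundamental matrix $F_p$ is the linearization of the Hamilton field of $p$, and the subprincipal symbol is
\[
p_2'=p_2+\frac i2\Bigl(\pa_t\pa_\tau p+\sum_{j=1}^n\pa_{x_j}\pa_{\xi_j}p\Bigr).
\]
The value of $p_2'$ and the eigenvalues of $F_p$ at such a point do not depend on the coordinates. We use the notions of well posedness adopted in \cite{BBP}.

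\begin{defn}
Let $\Omega\subset\R^{n+1}$ be open and let $0\le t_0<t_1$. The Cauchy problem
\begin{equation}\label{CP}
Pu=f\ \text{ in }\Omega\cap\{t<t_1\},\qquad \supp u\subset\{t_0\le t\le t_1\}
\end{equation}
is \emph{well posed} if

(i) it has a solution $u\in\mathcal D'(\Omega)$ for each $f\in C_0^\infty(\Omega)$ supported in $t\ge t_0$;

(ii) for each $t_2\le t_1$, a solution $u\in\mathcal D'(\Omega)$ with $Pu=0$ in $\Omega\cap\{t<t_2\}$ vanishes in that set.
\end{defn}

\begin{defn}
$P$ is \emph{strongly hyperbolic} in $G=[0,t_1]\times V$ if to each $z\in G$ one can assign a neighbourhood $\Omega$ and an interval of initial times $t_0$ for which \eqref{CP} is well posed for $P+Q$, whatever the operator $Q$ of order at most two. The interval must begin at $0$ if $z$ lies on $t=0$, and before $t_1$ if $z$ lies on $t=t_1$.
\end{defn}

Ivrii and Petkov \cite{IP} proved that a strongly hyperbolic operator is \emph{effectively hyperbolic}: $F_p$ has non-zero real eigenvalues at every multiple characteristic point. Ivrii conjectured the converse. For double characteristics it was established by Iwasaki \cite{Iw} and Nishitani \cite{N1}, after the work of Oleinik \cite{O} and others. For triple characteristics Ivrii \cite{I} treated symbols which factor smoothly. Bernardi, Bove and Petkov \cite{BBP} then treated a class for which such a factorization may fail. With $\Delta_1=27q_3-9q_1q_2+2q_1^3$, their hypotheses at a point $(0,x_0)$ carrying a triple characteristic are the following.

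\medskip

$(H_0)$ The roots $\tau$ of $p$ are real for all $\xi\in\R^n$ and all $(t,x)$ near $(0,x_0)$ with $t\ge0$.

\smallskip

$(H_1)$ For every $\xi\ne0$ the polynomial $p(0,x_0,\cdot,\xi)$ has a triple root $\lambda(\xi)$, and the matrix $F_p(0,x_0,\lambda(\xi),\xi)$ has real eigenvalues $\pm\mu(\xi)$ with $\mu(\xi)>0$.

\smallskip

$(H_2)$ $\Delta_1(0,x,\xi)=\pa_t\Delta_1(0,x,\xi)=0$ for all $\xi$ and all $x$ near $x_0$.

\medskip

Our purpose is to give an elementary proof of their main result \cite[Theorem 1.2]{BBP}, in the following form.

\begin{thm}\label{main}
Assume $(H_0)$--$(H_2)$. There is an open neighbourhood $\Omega$ of $(0,x_0)$, depending only on $p$, with the following properties for every choice of the lower order terms of $P$.

{\rm(a)} If $t_0\ge0$ and $f\in C_0^\infty(\Omega)$ vanishes for $t<t_0$, then $Pu=f$ has a solution $u\in C^\infty(\Omega)$ which vanishes for $t<t_0$.

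{\rm(b)} If $u\in\mathcal D'(\Omega)$ vanishes for $t<0$ and $Pu=0$ in $\Omega\cap\{t<t_1\}$ for some $t_1$, then $u=0$ in $\Omega\cap\{t<t_1\}$.

In particular, $P$ is strongly hyperbolic in $[0,t_1]\times V$ for every sufficiently small neighbourhood $V$ of $x_0$ and every sufficiently small $t_1>0$.
\end{thm}

For the last assertion, take $[0,t_1]\times V\subset\Omega$ and replace the solution in (a) by $0$ for $t>t_1$. The same $\Omega$ then serves for all points $z$ and all $t_0\in[0,t_1)$.

The proof also measures the loss of regularity. Let $[\,\cdot\,]$ denote the integer part and put
\[
\beta=\max_{|\xi|=1}\frac{|p_2'(0,x_0,\lambda(\xi),\xi)|}{\mu(\xi)}.
\]

\begin{thm}\label{loss}
Assume $(H_0)$--$(H_2)$ and let $\ell=[\beta]+3$. There is a neighbourhood $\Omega'$ of $(0,x_0)$, depending on $P$, with the following property. If $s\in\R$ and $f\in L^1(\R;H^s(\R^n))$ vanishes for $t<0$, then $Pu=f$ has exactly one solution $u\in\mathcal D'(\Omega')$ vanishing for $t<0$. Locally in $\Omega'$,
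\[
u\in L^\infty_tH_x^{s+2-\ell},\qquad \pa_tu,\ \pa_t^2u\in L^\infty_tH_x^{s-2-\ell}.
\]
\end{thm}

In \cite[Theorem 8.3]{BBP}, a right hand side in $L^2_tH_x^s$ gives $\pa_t^ju\in L^2_tH_x^{s+2-2N/3}$ locally for $j\le2$. There $N=\frac{13}2\Pi+N_0$, where $\Pi\ge\beta+\frac23$ is defined by the same ratio as $\beta$ and $N_0$ depends on $p$. The introduction of that paper asks whether $\frac{13}2$ can be replaced by $\frac32$. By Theorem \ref{loss}, near $(0,x_0)$ one can take $N=\frac32\Pi+10$.

\subsection{Comments on the proof}

The proof in \cite{BBP} uses the weight $(t/3+\la D_x\ra^{-2/3})^{-N}$, a scaling which depends on $N$, and a calculus adapted to both. Nishitani and Petkov \cite{NP1,NP2} covered larger classes with the weight $t^{-N}$. They pass to a first order pseudodifferential system and bound its symmetrizer from below by means of the Friedrichs symmetrization and the Fefferman--Phong inequality. Nishitani \cite{N2} proved the whole conjecture, using a diagonalized symmetrizer and the Weyl--H\"ormander calculus. These later results are more general than Theorem \ref{main}. Under $(H_0)$--$(H_2)$, however, none of these tools is needed.

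We write $-iP=L_0+R$, where $R$ has order two and
\[
L_0=\pa_t^3+A\pa_t+\tfrac12A'+t^2B,\qquad A'=\pa A/\pa t,
\]
is formally skew-adjoint. Here $A$ and $B$ are differential operators in $x$ of orders two and three. The argument has three steps.

First, the multiplier $2\pa_t^2+A$ gives an energy which is a sum of non-negative terms plus one small term. Integration by parts shows that it controls $t^2\|v\|_{H^2}^2$.

Second, the relative growth rate of this energy is $O(t^{-1})$, and the commutators with $\la D_x\ra^s$ contribute only an integrable $O(t^{-1/2})$. A solution of the backward problem therefore grows at most like a power of $1/t$, and \emph{the power is the same in every Sobolev space}.

Third, each integration of the equation removes one power of $1/t$ at the cost of one derivative. So backward solutions are smooth up to $t=0$, and they can be used as test functions to prove both (a) and (b).

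Several ingredients come from earlier work. The reduction of the symbol, the use of a multiplier of this type (which goes back to Leray \cite{L}), and the correction of the energy by a term containing $B$ are taken from \cite{BBP}. Powers of $t$ as weights appear in \cite{O} and, for triple characteristics, in \cite{NP1}, where the lower bound of size $t^2$ is also found. The third step is a backward counterpart of the familiar device of subtracting an approximate solution vanishing to high order, as in \cite{O}. Uniqueness is proved by Holmgren's duality argument. The simplification comes from the elementary Lemma \ref{coercive} and from deducing everything from the single backward estimate of Proposition \ref{apriori}.

Apart from standard facts on Sobolev spaces and distributions, the only result we quote is the classical theorem on strictly hyperbolic operators, stated as Theorem \ref{classical}.

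\section{Reduction of the operator}

\begin{lem}\label{normal}
After a change of coordinates which preserves $t$ and takes $(0,x_0)$ to the origin,
\[
p=\tau^3-a(t,x,\xi)\tau+t^2b(t,x,\xi),
\]
where $a$ and $b$ are real forms of degrees two and three in $\xi$ with smooth coefficients, and
\[
a(0,x,\xi)\ge0,\qquad a(0,0,\xi)=0,\qquad \pa_ta(0,0,\xi)=\mu(\xi)=|\xi|^2 .
\]
\end{lem}

\begin{proof}
With $\sigma=\tau+q_1/3$ we have $p=\sigma^3-(q_1^2/3-q_2)\sigma+\Delta_1/27$. Take space coordinates which are constant along the vector field $\pa_t+\frac13q_1(t,x,\pa_x)$ and equal to $x-x_0$ on $t=0$. Then $\sigma$ becomes the variable dual to $t$. By $(H_2)$, $\Delta_1$ is divisible by $t^2$, so $p$ has the stated form.

The roots $\tau_j$ satisfy $\sum\tau_j=0$ and $\sum\tau_j^2=2a$. Hence $a\ge0$ for $t\ge0$ by $(H_0)$, while $\lambda(\xi)=0$ and $a(0,0,\xi)=0$ by $(H_1)$. It follows that $d_{x,\xi}a=0$ and $\pa_ta\ge0$ at $(0,0,\xi)$. The quadratic Taylor polynomial of $p$ at $(0,0,0,\xi)$ is thus
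\[
-\pa_ta(0,0,\xi)\,t\tau+b(0,0,\xi)\,t^2,
\]
and the eigenvalues of $F_p$ there are $0$ and $\pm\pa_ta(0,0,\xi)$. By $(H_1)$ the quadratic form $\pa_ta(0,0,\xi)=\mu(\xi)$ is positive definite. A linear change of $x$ turns it into $|\xi|^2$.
\end{proof}

From now on a prime denotes a derivative in $t$, except in the symbol $p_2'$ and the set $\Omega'$. Write $\pa_j=\pa_{x_j}$ and $a=\sum a_{jk}\xi_j\xi_k$ with $a_{jk}=a_{kj}$. Set
\[
A=-\sum_{j,k}\pa_j\,a_{jk}\,\pa_k,\qquad
B=\tfrac12\bigl(b(t,x,\pa_x)-b(t,x,\pa_x)^*\bigr),
\]
where $*$ denotes the formal adjoint. Then $A^*=A$ and $B^*=-B$, and near the origin
\begin{equation}\label{L}
-iP=L=L_0+R,\qquad L_0=\pa_t^3+A\pa_t+\tfrac12A'+t^2B,
\end{equation}
with a differential operator $R$ of order at most two.

We next extend $L$ to all $x\in\R^n$. Fix $c\in(0,1)$ and a small $\rho\in(0,1)$. Let $\chi\in C_0^\infty(\{|x|<2\rho\})$ satisfy $0\le\chi\le1$, with $\chi=1$ for $|x|\le\rho$. For $|t|\le\rho$ replace
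\begin{equation}\label{ext}
a,\ b,\ R\qquad\text{by}\qquad \chi a+(1-\chi)t|\xi|^2,\ \ \chi b,\ \ \chi R,
\end{equation}
and define $A$, $B$, $L_0$, $L$ by the same formulas as before. Nothing changes for $|x|<\rho$. If $\rho$ is small enough, Lemma \ref{normal} gives
\begin{equation}\label{a}
\pa_ta\ge c|\xi|^2,\qquad ct|\xi|^2\le a\le\tfrac12|\xi|^2\qquad(0\le t\le\rho,\ x\in\R^n).
\end{equation}
The discriminant $4a^3-27t^4b^2$ is at least $t^3(4c^3-Ct)|\xi|^6$. So for $T\in(0,\rho)$ small enough,
\begin{equation}\label{strict}
\text{the roots of $p$ are real and simple, and }|\tau_j|\le\sqrt{2a}\le|\xi|\quad(0<t\le T,\ \xi\ne0).
\end{equation}
We shall decrease $T$ once more in Section 3, independently of $R$. The neighbourhood in Theorem \ref{main} is
\[
\Omega=\{(t,x):|t|+|x|<T\},
\]
and $L=-iP$ there. Finally, $L_0^*=-L_0$, so $-L^*=L_0-R^*$ is again of the form \eqref{L}, with the same $L_0$.

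\section{Multiplier and energy}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\R^n)$. Put $\Lambda=(1-\Delta_x)^{1/2}$, $\|w\|_s=\|\Lambda^sw\|$ and $H^\infty=\bigcap_sH^s(\R^n)$. In this section $0<t\le\rho$, and the constants depend only on $L_0$ and $c$. By \eqref{a},
\begin{equation}\label{pos}
(Aw,w)\ge ct\|\nabla w\|^2,\qquad (A'w,w)\ge0 .
\end{equation}

\begin{lem}\label{coercive}
For $w\in H^\infty$ we have $\;ct\|\Delta_xw\|\le\|Aw\|+Ct^{1/2}\|w\|_1$.
\end{lem}

\begin{proof}
The operators $A_k=[\pa_k,A]$ and $A_{kk}=[\pa_k,A_k]$ are symmetric and of order two. Integrating by parts, we find $2\re(A_kw,\pa_kw)=-(A_{kk}w,w)$. Therefore
\[
\re(Aw,-\Delta_xw)=\sum_k(A\pa_kw,\pa_kw)-\frac12\sum_k(A_{kk}w,w)\ge ct\|\Delta_xw\|^2-C\|w\|_1^2,
\]
by \eqref{pos} and the identity $\sum_k\|\nabla\pa_kw\|^2=\|\Delta_xw\|^2$. So $X=ct\|\Delta_xw\|$ satisfies $X^2\le X\|Aw\|+Ct\|w\|_1^2$, and the lemma follows.
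\end{proof}

For a smooth function $w$ of $t$ with values in $H^\infty$, define the multiplier $Mw=2w''+Aw$ and the quantities
\begin{align*}
F&=\tfrac12\|Mw\|^2+\tfrac12\|Aw\|^2+(Aw',w')+\|w'\|^2+\|w\|_1^2,\\
E&=F+4t^2\re(Bw,w').
\end{align*}
Since $2w''=Mw-Aw$, Lemma \ref{coercive} and \eqref{pos} give
\begin{equation}\label{control}
\|w''\|+t^{1/2}\|w'\|_1+t\|w\|_2+\|w\|_1\le CF^{1/2}.
\end{equation}
Moreover $|(Bw,w')|\le C\|w\|_2\|w'\|_1$, so $|E-F|\le C_0t^{1/2}F$. We now fix $T$ so that, in addition to \eqref{strict}, $C_0T^{1/2}\le\frac12$. Then
\begin{equation}\label{EF}
F\le(1+2C_0t^{1/2})E\le2E,\qquad 0<t\le T.
\end{equation}

\begin{lem}\label{identity}
We have
\[
E'=2\re(L_0w,Mw)+\re(A'w,Aw)+(A'w',w')+\mathcal R,\qquad |\mathcal R|\le Ct^{-1/2}F.
\]
\end{lem}

\begin{proof}
The derivative of the first three terms of $F$ is
\begin{align*}
&\re(2w'''+Aw'+A'w,Mw)+\re(Aw'+A'w,Aw)+2\re(Aw',w'')+(A'w',w')\\
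&\qquad=2\re\bigl(w'''+Aw'+\tfrac12A'w,Mw\bigr)+\re(A'w,Aw)+(A'w',w').
\end{align*}
Since $B^*=-B$, we have $\re(Bw',w')=0$ and $2\re(Bw,Aw)=([A,B]w,w)$. Hence
\[
\frac{d}{dt}\,4t^2\re(Bw,w')=2\re(t^2Bw,Mw)-t^2([A,B]w,w)+4\re\bigl((t^2B)'w,w'\bigr).
\]
Adding these formulas we obtain the identity, with
\[
\mathcal R=-t^2([A,B]w,w)+4\re\bigl((t^2B)'w,w'\bigr)+2\re(w'',w')+2\re(\Lambda w',\Lambda w).
\]
The commutator $[A,B]$ is a differential operator of order at most four. Thus
\[
|\mathcal R|\le C\bigl(t^2\|w\|_2^2+(t\|w\|_2+\|w''\|+\|w\|_1)\|w'\|_1\bigr),
\]
and \eqref{control} completes the proof.
\end{proof}

\section{The a priori estimate}

Let $R_2=\sum r_{jk}\pa_j\pa_k$ be the part of $R$ containing two derivatives in $x$. Since $\|\pa_j\pa_kw\|\le\|\Delta_xw\|$, there is $K>0$ such that
\begin{equation}\label{K}
\|R_2w\|+\|A'w\|\le K\|\Delta_xw\|+C\|w\|_1,\qquad 0\le t\le T.
\end{equation}
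The same $K$ serves for $-L^*$, since the $r_{jk}$ are then replaced by $-\bar r_{jk}$ and $A'$ is real. Put $\nu=K/c$ and fix an integer $\ell>\nu+1$. We use the notation
\[
|v(t)|_s=\|v(t)\|_{s+2}+\|v'(t)\|_{s+1}+\|v''(t)\|_s .
\]

\begin{prop}\label{apriori}
For every $s\in\R$ there is $C_s$ such that, for all $v\in C^\infty((0,T];H^\infty)$ vanishing near $t=T$,
\[
\sup_{0<t\le T}|v(t)|_{s-\ell}\le C_s\int_0^T\|Lv\|_s\,dt .
\]
The same estimate holds with $L^*$ in place of $L$.
\end{prop}

No assumption is made on the behaviour of $v$ as $t\to0$.

\begin{proof}
It suffices to consider $L$. Denote the integral by $J$.

\smallskip
\emph{Step 1: polynomial growth.} Let $E$ and $F$ be formed with $w=\Lambda^sv$. We have
\[
L_0w=\Lambda^sLv-R_2w-Sw,\qquad S=R-R_2+[\Lambda^s,L]\Lambda^{-s}.
\]
Recall that if $Q$ is a differential operator in $x$ of order $m$, whose coefficients are bounded with all their derivatives, then $[\Lambda^s,Q]\Lambda^{-s}$ is bounded from $H^{m-1}$ to $L^2$ (see \cite[Section 18.1]{H}). Applying this to the coefficients of the powers of $\pa_t$ in $L$, and using \eqref{control}, we get
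\[
\|Sw\|\le C_s\bigl(\|w''\|+\|w'\|_1+t^2\|w\|_2+\|w\|_1\bigr)\le C_st^{-1/2}F^{1/2}.
\]
By \eqref{K} and Lemma \ref{coercive},
\[
\|R_2w\|+\|A'w\|\le\nu t^{-1}\|Aw\|+Ct^{-1/2}F^{1/2}.
\]
Both $2\|Aw\|\|Mw\|$ and $\|Aw\|^2$ are at most $2F$, so
\[
2\|R_2w\|\|Mw\|+\|A'w\|\|Aw\|\le(2\nu t^{-1}+Ct^{-1/2})F.
\]
Insert these bounds in Lemma \ref{identity}, use $(A'w',w')\ge0$, and pass from $F$ to $E$ by \eqref{EF}. The result is
\begin{equation}\label{gronwall}
-E'\le2\bigl(\nu t^{-1}+\gamma t^{-1/2}\bigr)E+C\|Lv\|_sE^{1/2},
\end{equation}
where $\gamma$ depends on $s$ but $\nu$ does not.

Let $\phi=t^\nu e^{2\gamma\sqrt t}$. By \eqref{gronwall}, for every $\varepsilon>0$,
\[
-\frac d{dt}(\phi^2E+\varepsilon)^{1/2}\le C\phi\|Lv\|_s .
\]
Integrate from $t$ to $T$, where $E$ vanishes, and let $\varepsilon\to0$. This gives $t^\nu E^{1/2}\le C_sJ$. Since $t|v(t)|_s\le CE^{1/2}$ by \eqref{control} and \eqref{EF}, we conclude that
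\begin{equation}\label{growth}
|v(t)|_s\le C_st^{-\nu-1}J,\qquad 0<t\le T.
\end{equation}

\smallskip
\emph{Step 2: removal of the power of $t$.} Expressing $v'''$ through $Lv$, we see that
\[
|v'|_{\sigma-1}\le C_\sigma\bigl(|v|_\sigma+\|Lv\|_{\sigma-1}\bigr)
\]
for every $\sigma$. Since $v$ vanishes near $T$, it follows that
\begin{equation}\label{step}
|v(t)|_{\sigma-1}\le C_\sigma\Bigl(\int_t^T|v(\theta)|_\sigma\,d\theta+J\Bigr),\qquad \sigma\le s.
\end{equation}
Choose $\kappa$ with $\max(\nu+1,\ell-1)<\kappa<\ell$. Starting from \eqref{growth} and applying \eqref{step} repeatedly, we obtain
\[
|v(t)|_{s-k}\le C_st^{k-\kappa}J,\qquad k=0,1,\dots,\ell-1.
\]
For $k=\ell-1$ the right hand side is integrable on $(0,T)$. One more application of \eqref{step} proves the proposition.
\end{proof}

\section{Existence and uniqueness}

For $g\in C_0^\infty(\R^{n+1})$ let
\[
\Gamma(g)=\{(t,x):\ t\ge0,\ |x-x_*|\le t_*-t\ \text{ for some }(t_*,x_*)\in\supp g\}.
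\]
This is a compact set. Away from $t=0$ we use the classical theory of Petrowsky, Leray and G\aa rding; see \cite[Chapter 6]{M} and \cite[Section 23.2]{H}.

\begin{thm}\label{classical}
Let $0<\varepsilon<T$. Let $\mathcal L$ be a third order differential operator on $[\varepsilon,T]\times\R^n$ with $C^\infty$ coefficients, independent of $x$ for large $|x|$, in which the coefficient of $\pa_t^3$ is a non-zero constant. Suppose that for $\xi\ne0$ the characteristic roots are real, simple and of modulus at most $|\xi|$. Then for every $g\in C_0^\infty(\R^{n+1})$ there is a unique $v\in C^\infty([\varepsilon,T]\times\R^n)$ with $\mathcal Lv=g$ and with zero Cauchy data on $t=T$. Its support is contained in $\Gamma(g)$.
\end{thm}

The a priori estimate carries this result down to $t=0$.

\begin{prop}\label{backward}
For every $g\in C_0^\infty((-T,T)\times\R^n)$ there is a unique $v_g\in C^\infty([0,T]\times\R^n)$, with compact support in $[0,T)\times\R^n$, such that $L^*v_g=g$ for $t\ge0$. Moreover $\supp v_g\subset\Gamma(g)$, and for all $s\in\R$
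\begin{equation}\label{vg}
\sup_{0\le t\le T}\|v_g(t)\|_{s+2-\ell}\le C_s\int_0^T\|g\|_s\,dt.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{strict}, Theorem \ref{classical} applies to $L^*$ for every $\varepsilon>0$. The solutions agree where they overlap. They define a smooth solution $v$ on $(0,T]\times\R^n$ which vanishes outside $\Gamma(g)$, and in particular near $t=T$. By Proposition \ref{apriori}, $v$, $v'$ and $v''$ are bounded on $(0,T]$ in every $H^s$. By the equation, so are all the higher derivatives in $t$. Hence $v$ extends smoothly to $t=0$. Uniqueness and \eqref{vg} also follow from Proposition \ref{apriori}.
\end{proof}

We can now prove Theorem \ref{main}, replacing $P$ by $L$. We write $\la u,g\ra$ for the action of a distribution $u$ on $\bar g$.

\subsection{Uniqueness}

Put $\Omega_1=\Omega\cap\{t<t_1\}$. Let $u\in\mathcal D'(\Omega)$ vanish for $t<0$ and satisfy $Lu=0$ in $\Omega_1$, and let $g\in C_0^\infty(\Omega_1)$. In the definition of $\Gamma(g)$ we have $t\le t_*<t_1$ and $t+|x|\le t_*+|x_*|<T$. So $\Gamma(g)$ is a compact subset of $\Omega_1$.

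Extend $v_g$ smoothly to $t<0$ by Borel's lemma, and multiply by a function in $C_0^\infty(\Omega_1)$ equal to $1$ near $\Gamma(g)$. We obtain $\tilde v\in C_0^\infty(\Omega_1)$ with $\tilde v=v_g$ for $t\ge0$. Then $h=L^*\tilde v-g\in C_0^\infty(\Omega_1)$ vanishes for $t\ge0$. As $\varepsilon\downarrow0$, the translates $h(t+\varepsilon,x)$ converge to $h$ in $C_0^\infty(\Omega_1)$, and they are supported in $t<0$. Hence $\la u,h\ra=0$, and
\[
\la u,g\ra=\la u,L^*\tilde v\ra=\la Lu,\tilde v\ra=0 .
\]
This proves (b).

\subsection{Existence}

Let $f\in L^1((-T,T);H^s)$ vanish for $t<t_0$, where $t_0\ge0$. Define
\[
\la u,g\ra=\int_0^T(f,v_g)\,dt,\qquad g\in C_0^\infty((-T,T)\times\R^n).
\]
The map $g\mapsto v_g$ is linear, and by \eqref{vg}
\[
|\la u,g\ra|\le C_s\int_0^T\|f\|_s\,dt\int_0^T\|g\|_{\ell-s-2}\,dt .
\]
Thus $u$ is a distribution and
\begin{equation}\label{reg}
u\in L^\infty((-T,T);H^{s+2-\ell}).
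\end{equation}
If $g=L^*\varphi$ with $\varphi\in C_0^\infty((-T,T)\times\R^n)$, then $v_g=\varphi$ for $t\ge0$. Hence $Lu=f$. If $g$ is supported in $t<t_0$, then so is $v_g$. Hence $u=0$ for $t<t_0$.

To study the regularity in $t$, write $L=\pa_t^3-\sum_{j=0}^2\pa_t^j\circ Q_j$. Here the $Q_j$ are differential operators in $x$ of order at most three, and $Q_2$ is multiplication by a function. Let $I$ denote integration in $t$ from $-T$. Since $u$ and $f$ vanish for $t<0$,
\begin{equation}\label{volterra}
u=I^3f+IQ_2u+I^2Q_1u+I^3Q_0u.
\end{equation}
Suppose now that $f\in C_0^\infty(\Omega)$. The definition of $u$ does not involve $s$, so \eqref{reg} holds for all $s$. By \eqref{volterra}, $u$ is continuous in $t$ with values in $H^\infty$, and if it is of class $C^k$ in $t$, then it is of class $C^{k+1}$. Therefore $u\in C^\infty$. This proves (a) and completes the proof of Theorem \ref{main}. \qed

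\section{Loss of regularity}

To prove Theorem \ref{loss} it remains to compute the constant $K$ in \eqref{K}. At the point $(0,0,0,\xi)$, formula \eqref{L} gives
\[
p_2=\frac i2\,\pa_ta-i\sum r_{jk}\xi_j\xi_k,\qquad
\pa_t\pa_\tau p=-\pa_ta,\qquad \pa_{x_j}\pa_{\xi_j}p=0 .
\]
So $p_2'=-i\sum r_{jk}(0,0)\xi_j\xi_k$ there. Since $\mu(\xi)=|\xi|^2$, Plancherel's theorem yields
\[
\Bigl\|\sum r_{jk}(0,0)\pa_j\pa_kw\Bigr\|\le\beta\|\Delta_xw\|.
\]
Now let $\rho\to0$ in \eqref{ext}. On $\{|t|\le\rho,\ |x|\le2\rho\}$ the original coefficients $r_{jk}$ and $\pa_ta_{jk}$ differ by $O(\rho)$ from $r_{jk}(0,0)$ and $\delta_{jk}$, respectively. As $0\le\chi\le1$, the extended operators satisfy
\[
\|R_2w\|\le(\beta+O(\rho))\|\Delta_xw\|,\qquad
\|A'w\|\le(1+O(\rho))\|\Delta_xw\|+C_\rho\|w\|_1 .
\]
Taking $c$ close to $1$ and then $\rho$ small, we can make $\nu=K/c$ as close to $\beta+1$ as we wish. Since $[\beta]+3>\beta+2$, the value $\ell=[\beta]+3$ is then admissible. Let $\Omega'$ be the set $\Omega$ corresponding to this choice.

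Changes of coordinates which preserve $t$ also preserve, locally, the spaces $L_t^qH_x^\sigma$. We may therefore cut off $f$ outside $\Omega'$ and apply Section 5. This gives existence, uniqueness and \eqref{reg}. Put $\sigma=s+2-\ell$. Differentiating \eqref{volterra} once and then twice, we find $u',u''\in L_t^\infty H_x^{\sigma-3}$. The derivative $\pa_t$ of the original coordinates differs from the present one by a vector field in $x$. So in the original coordinates $\pa_tu$ and $\pa_t^2u$ belong locally to $L_t^\infty H_x^{\sigma-4}$. This proves Theorem \ref{loss}. \qed

\end{document}
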